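\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\ka}{\mathfrak a}
\newcommand{\kg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
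\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title[Freeness of rational points]{Freeness of rational points on flag varieties and group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Peyre's freeness version of Manin's conjecture for all flag varieties, all smooth projective toric varieties and all wonderful compactifications of adjoint groups over a number field. On flag and toric varieties we also find the limiting distribution of the freeness. The proofs bound the number of exceptional points by a Haar measure, which is estimated by quantitative non-divergence or by an Euler product.
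\end{abstract}

\maketitle

\section{Introduction}

Let $\bX$ be a smooth projective variety over $\Q$ of dimension $d\ge1$ and Picard rank $r$, with sufficiently positive anticanonical bundle, and let $H$ be an anticanonical height. Manin's conjecture \cite{FMT,Pe95} predicts that, once an exceptional set has been discarded, there are about $cB(\log B)^{r-1}$ rational points of height at most $B$. Peyre \cite{Pe17} proposed to recognise the exceptional points one at a time, from the shape of their tangent lattices. An adelic metric on the tangent bundle $\cT$ turns the fibre at $x\in\bX(\Q)$ into a Euclidean lattice $\cT_x$. Its slopes $\mu_{\max}\ge\dots\ge\mu_{\min}$ have sum $\deg\cT_x=\log H(x)+O(1)$ (see Section~\ref{sec:lattices}). The \emph{freeness} of $x$ is
\[
\ell(x)=\frac{d\,\mu_{\min}(\cT_x)}{\deg\cT_x}\in(0,1]\quad\text{if }\mu_{\min}(\cT_x)>0,
\qquad \ell(x)=0\quad\text{otherwise}.
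\]
Put $\cF_\eps(B)=\{x\in\bX(\Q):H(x)\le B,\ \ell(x)\ge\eps\}$. Peyre's formula \cite[6.13]{Pe17} states that, if $\eps(B)$ tends to zero slowly, then
\begin{equation}\label{eq:peyre}
\#\cF_{\eps(B)}(B)\sim cB(\log B)^{r-1}.
\end{equation}
No subvariety is removed here. The freeness condition must therefore keep almost all ordinary points, and also discard almost all points of the accumulating subvarieties.

We prove \eqref{eq:peyre} for three classical families on which Manin's conjecture is known, and for two of them we determine how free a typical point is.

\subsection{Main results}\label{sec:results}
We consider two types of varieties, each with an open orbit $\bU$.
\begin{itemize}
\item[(F)] $\bX=\bU=\bG/\bP$ is a flag variety: $\bG$ is a connected semisimple $\Q$-group and $\bP$ is any proper parabolic $\Q$-subgroup.
\item[(G)] $\bX$ is a smooth projective compactification of a connected linear algebraic $\Q$-group $\bU=\bG$, to which both left and right translations extend.
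\end{itemize}
Type (G) contains the smooth projective toric varieties and the wonderful compactifications of adjoint groups. No group is assumed to be split, so number fields are covered by Weil restriction (Section~\ref{sec:fields}).

Let $\ka=\mathrm{Hom}(\Pic\bX,\R)$, with a fixed Euclidean norm, and let $\kappa(t)=\langle-K_\bX,t\rangle$ for $t\in\ka$. Adelic metrics on a basis of $\Pic(\bX)_\Q$ define the \emph{multiheight} $\bh:\bX(\Q)\to\ka$ of \cite{Pe21}, for which $\langle L,\bh(x)\rangle$ is a logarithmic height of $x$ relative to $L$. On a flag variety we use the standard metrics, as in \cite[Section 2]{HdS}. We take $H=e^{\kappa(\bh)}$ and set
\[
\cM(B)=\{x\in\bU(\Q):H(x)\le B\},\qquad
\cU_t=\{x\in\bU(\Q):|\bh(x)-t|\le1\}.
\]
Manin's formula $\#\cM(B)\sim cB(\log B)^{r-1}$, with $c>0$, is known for flag varieties \cite{FMT}, toric varieties \cite{BT,TTT} and wonderful compactifications \cite{STT,GMO}.

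\begin{thmx}[Peyre's formula]\label{thm:A}
Let $\bX$ be a flag variety, a smooth projective toric variety, or the wonderful compactification of an adjoint semisimple group. There is $C>0$ such that, for all $B\ge3$ and $\eps\in(0,1]$, the symmetric difference of $\cF_\eps(B)$ and $\cM(B)$ has cardinality
\[
\lesssim\Big(\eps+\frac1{\log B}\Big)B(\log B)^{r-1}+B^{1-\eps/d}(\log B)^C.
\]
In particular, \eqref{eq:peyre} holds whenever $\eps(B)\to0$ and $\eps(B)\log B/\log\log B\to\infty$.
\end{thmx}

\begin{remark}
This range contains the slowly decreasing functions allowed by Peyre. In it, $\cF_{\eps(B)}(B)$ and $\cM(B)$ have the same limiting distribution in $\bX(\A)$. Our upper bounds persist when $\log H$ is changed by a bounded function, so they apply to Peyre's height $\exp(\deg\cT_x)$ for every adelic metric.
\end{remark}

One half of Theorem~\ref{thm:A} holds for every group.

\begin{thmx}[Non-free points in the open orbit]\label{thm:B}
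Let $\bX$ be of type \textup{(F)} or \textup{(G)}. For all $B\ge3$ and $\eps\in(0,1]$,
\[
\#\{x\in\cM(B):\ell(x)\le\eps\}\lesssim\Big(\eps+\frac1{\log B}\Big)B(\log B)^{r-1}.
\]
\end{thmx}

On a flag variety we can locate all the slopes, with a bounded error. Let $E$ be a $\bG$-equivariant vector bundle of rank $n$ defined over $\Q$. For $t\in\ka$, let $\Pi_{E,t}$ be the least concave function on $[0,n]$ such that $\Pi_{E,t}(\rk F)\ge\langle c_1(F),t\rangle$ for every $\bG$-stable subbundle $F$ defined over $\Q$. Let $\Pi_{E_x}$ be the Harder--Narasimhan polygon of the lattice $E_x$, for some adelic metric on $E$.

\begin{thmx}[Slopes on flag varieties]\label{thm:C}
Let $\bX$ be a flag variety and let $E$ be as above. There is $\delta>0$ such that, for all $t\in\ka$ and $R\ge0$,
\[
\#\{x\in\cU_t:\|\Pi_{E_x}-\Pi_{E,t}\|_\infty\ge R\}\lesssim e^{\kappa(t)-\delta R}.
\]
\end{thmx}

Finally, let $\bX$ be a flag variety or a toric variety. Let $\Sigma$ be the slice $\kappa=1$ of the dual of the effective cone, and let $\sigma$ be its Lebesgue probability measure. Define
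\[
\mu_\bX(t)=\min_Q\frac{\langle c_1(Q),t\rangle}{\rk Q},
\]
where $Q$ runs over the non-zero torsion-free $\bG$-equivariant quotients of $\cT$ defined over $\Q$. This is a minimum of finitely many linear forms.

\begin{thmx}[Limiting distribution of the freeness]\label{thm:D}
Let $\bX$ be a flag variety or a smooth projective toric variety. For every continuous function $f$ on $[0,1]$,
\[
\lim_{B\to\infty}\frac1{\#\cM(B)}\sum_{x\in\cM(B)}f(\ell(x))=\int_\Sigma f\big(d\,\mu_\bX(t)\big)\dd\sigma(t).
\]
\end{thmx}

\begin{remark}
For a general variety of type (G) we prove only Theorem~\ref{thm:B}. Its boundary may have infinitely many orbits, parametrised by varieties without any group action, and we do not bound the number of free points there.
\end{remark}

\subsection{Context and applications}
Peyre \cite{Pe17} treated projective spaces and their products. Browning and Sawin \cite{BS} treated smooth hypersurfaces of low degree by the circle method. Browning, Horesh and Wilsch \cite{BHW} proved the formula for Grassmannians over $\Q$, and Di \cite{Di} studies slopes and freeness on Grassmannians over number fields. Both works use the fact that the tangent lattice of a Grassmannian is a tensor product. To our knowledge, \eqref{eq:peyre} was open for each of the three families in Theorem~\ref{thm:A}. A dense orbit is not enough to ensure it: Sawin \cite{Sa} showed that it fails for $\mathrm{Hilb}^2(\PP^n)$.

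Theorem~\ref{thm:C} has a geometric counterpart due to Lehmann and Riedl \cite{LR}. They compare the splitting of the tangent bundle on a general free rational curve with the Harder--Narasimhan filtration relative to the class of the curve. Here the multiheight takes the place of that class.

Our first application extends the power saving of \cite[Theorem 1.3]{BHW}, without its explicit exponent, to all flag varieties of Picard rank one. These include isotropic quadrics of dimension at least three and Lagrangian Grassmannians.

\begin{thm}\label{thm:rankone}
Let $\bX$ be a flag variety with $r=1$. There is $\delta>0$ such that, for all $B\ge3$ and $\xi\in(0,1]$, the number of $x\in\cM(B)$ with $\ell(x)\le1-\xi$ is $O(B^{1-\delta\xi})$.
\end{thm}

In higher rank the limit law can have both an atom and a continuous part. The next examples also show that the factor $\eps$ in Theorem~\ref{thm:B} is optimal.

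\begin{thm}\label{thm:examples}
The limit law of the freeness is $\frac89\mathrm{Leb}_{[0,1]}+\frac19\delta_1$ on the variety of complete flags in $\Q^3$. It is $\frac34\mathrm{Leb}_{[0,1]}+\frac14\delta_1$ on the blow-up of $\PP^2$ at a rational point.
\end{thm}

Peyre \cite[Section 9]{Pe17} also asked for the number of points with bounded maximal slope. For products of Grassmannians it has order $B^d$, whatever the Picard rank \cite{BHW}. In general a logarithm appears.

\begin{thm}\label{thm:maxslope}
Let $\bX$ be a flag variety. Let $b$ be the dimension of the cone of those $t$ in the dual effective cone for which $\Pi_{\cT,t}$ is linear. Then $b\ge1$ and, for large $B$,
\[
\#\{x\in\bX(\Q):\mu_{\max}(\cT_x)\le\log B\}\asymp B^d(\log B)^{b-1}.
\]
For complete flags in $\Q^3$ the order is $B^3\log B$.
\end{thm}

\subsection{Method}
Translating a point by a bounded element of the group changes its slopes by a bounded amount. A set of points with unusual slopes can therefore be thickened to a disjoint union of boxes on which the slopes are still unusual, and its cardinality is bounded by a Haar measure. This is the elementary half of the counting method of Duke--Rudnick--Sarnak \cite{DRS} and Eskin--McMullen \cite{EM}, which was applied to flag varieties in \cite{MSG,HdS,Pf}. It loses only a constant factor, however thin the set is.

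On a flag variety we must then study diagonal translates of a periodic orbit of lattices. As in \cite[Lemma 5.1]{Pf}, we split this orbit into a reductive part, controlled by reduction theory, and a compact unipotent part. To the latter we apply the non-divergence theorem of Kleinbock and Margulis \cite{KM}.

On a group compactification, a non-free point carries a short cotangent vector. This vector is the value of a left-invariant $1$-form, and the right action forces the form to have small height. Such a form has a pole along the boundary. It can thus be small only at points that are adelically close to a subvariety of codimension two, and an exponential moment shows that these points are rare.

\subsection{Notation and conventions}
Bold letters denote algebraic varieties, and the corresponding ordinary letters their real points. The notations $A\lesssim A'$ and $A=O(A')$ are synonymous, and $A\asymp A'$ means that both $A\lesssim A'$ and $A'\lesssim A$. Constants may depend on the variety, the bundles and the metrics, and on any parameter shown as a subscript. We write $T=\log B$ throughout.

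\section{Notation and preliminary results}

\subsection{Lattices and polygons}\label{sec:lattices}
The degree of a Euclidean lattice $\Lambda$ of rank $n$ is $\deg\Lambda=-\log\operatorname{covol}\Lambda$. Its polygon $\Pi_\Lambda$ is the least concave function on $[0,n]$ with $\Pi_\Lambda(\rk W)\ge\deg W$ for all sublattices $W$. Its slopes are the numbers $\Pi_\Lambda(i)-\Pi_\Lambda(i-1)$. We use the following standard facts \cite{Gr,Bk}. For sublattices $W$ and $W'$,
\begin{equation}\label{eq:supermod}
\deg(W+W')+\deg(W\cap W')\ge\deg W+\deg W'.
\end{equation}
If $\lambda_1$ denotes the first minimum, then
\begin{equation}\label{eq:dual}
\mu_{\min}(\Lambda)=\log\lambda_1(\Lambda^*)+O_n(1).
\end{equation}
Distorting the norm by a factor at most $q$, or replacing $\Lambda$ by a lattice between $q\Lambda$ and $q^{-1}\Lambda$, changes $\Pi_\Lambda$ by at most $n\log q$.

\subsection{Adelic metrics}\label{sec:metrics}
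An adelic metric on a vector bundle $E$ gives continuous norms $\|\cdot\|_v$ on the fibres over $\bX(\Q_v)$. They are Euclidean at infinity, ultrametric with values in $|\Q_p|$ at a prime $p$, and come from an integral model for almost all $p$. For $x\in\bX(\Q)$, the lattice $E_x$ consists of the rational vectors of norm at most one at every prime.

By compactness and spreading out, the operator norms of a morphism of metrized bundles are bounded by constants $C_v$, with $C_v=1$ for almost all $v$. The same holds for the elements of a compact subset of $\bG(\A)$ acting on an equivariant bundle. In particular, a change of metric alters $\Pi_{E_x}$ by $O(1)$.

\subsection{The cone of multiheights}\label{sec:cone}
In case (F), let $D_1,\dots,D_m$ generate the extremal rays of the effective cone. They are base point free. In case (G), let $D_1,\dots,D_m$ be the $\Q$-irreducible components of $D=\bX\smallsetminus\bG$, which is a divisor because $\bG$ is affine. In both cases the $D_j$ are non-zero classes spanning $\Pic(\bX)_\R$, and
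\[
-K_\bX=\sum_j\kappa_jD_j\qquad\text{with all }\kappa_j>0.
\]
In case (F) this holds because $-K_\bX$ is ample. In case (G), the group $\Pic\bG$ is finite. Moreover, the left-invariant vector fields extend to $\bX$ through the right action and are tangent to $D$, so their top exterior product vanishes exactly on $D$.

For $t\in\ka$, put $t_j=\langle D_j,t\rangle$ and $\fl t=\min_jt_j$. On flag and toric varieties the dual effective cone is $\{\fl t\ge0\}$. In all cases $\fl{\bh(x)}$ is bounded below on $\bU(\Q)$. Hence, for a large constant $C$ and every $\cA\subseteq\cM(B)$,
\begin{equation}\label{eq:integrate}
\#\cA\lesssim\int_{\cR_T}\#(\cA\cap\cU_t)\dd t,
\qquad \cR_T=\{t:\fl t\ge-C,\ \kappa(t)\le T+C\}.
\end{equation}

\begin{lemma}\label{lem:slab}
There is $\eps_0>0$ such that, for $T\ge1$ and $s\le\eps_0T$,
\[
\int_{\cR_T}e^{\kappa(t)}\dd t\lesssim e^TT^{r-1},\qquad
\int_{\cR_T\cap\{s\le\fl t\le s+1\}}e^{\kappa(t)}\dd t\lesssim e^TT^{r-2}.
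\]
\end{lemma}

\begin{proof}
The set $\cR_T$ lies in a ball of radius $O(T)$, which gives the first bound. The second domain is empty unless $s\ge-C-1$, and it is covered by the slabs $s\le t_j\le s+1$. If the linear forms $t_j$ and $\kappa$ are independent, take them as two of the coordinates. If they are proportional, then $\kappa\le T/2+O(1)$ on the slab, provided $\eps_0$ is small.
\end{proof}

\subsection{Number fields}\label{sec:fields}
Let $\bX$ be defined over a number field $F$, and let $\bX'$ be its Weil restriction to $\Q$. Each of our families is stable under this operation. The sets $\bX(F)$ and $\bX'(\Q)$ coincide, and the Picard ranks agree. The tangent lattice on $\bX'$ is the $\Z$-lattice underlying the one on $\bX$. The two degrees differ by $O(1)$. By \eqref{eq:dual} and its analogue over $F$ \cite{Bk}, the minimal slope is divided by $[F:\Q]$, up to $O(1)$. So the two values of the freeness differ by $O(1/\log H(x))$ for points of large height, and Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} for $\bX'$ give the corresponding statements for $\bX$.

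\section{Freeness and counting at a fixed multiheight}

Theorem~\ref{thm:B} reduces to the following estimate, which is proved in Section~\ref{sec:flag} for type (F) and in Section~\ref{sec:group} for type (G).

\begin{proposition}\label{prop:key}
There is $\delta>0$ such that, for all $t\in\ka$,
\[
\#\cU_t\lesssim e^{\kappa(t)}\qquad\text{and}\qquad
\#\{x\in\cU_t:\mu_{\min}(\cT_x)\le\delta\fl t\}\lesssim e^{\kappa(t)-\delta\fl t}.
\]
\end{proposition}

When $\fl t<0$, the second bound follows from the first.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:integrate}, Lemma~\ref{lem:slab} and the first bound, $\#\cM(B)\lesssim e^TT^{r-1}$. We may therefore assume that $\eps$ is small and $T$ is large. The points to be counted satisfy $\mu_{\min}(\cT_x)\le\delta s_0$, where $s_0=\delta^{-1}\eps T+O(1)$ lies in $[0,\eps_0T]$. We split the integral in \eqref{eq:integrate} according to the value of $\fl t$.

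The range $\fl t\le s_0$ consists of $O(\eps T+1)$ slabs, and contributes $O((\eps T+1)e^TT^{r-2})$. In the other ranges the second bound of Proposition~\ref{prop:key} applies. The range $s_0<\fl t\le\eps_0T$ contributes $\lesssim\sum_{s\ge0}e^{-\delta s}e^TT^{r-2}$, and the range $\fl t>\eps_0T$ contributes $\lesssim e^{(1-\delta\eps_0)T}T^{r-1}$. Both are $O(e^TT^{r-2})$.
\end{proof}

\section{From non-divergence to slopes on flag varieties}\label{sec:flag}

In this section we prove Theorem~\ref{thm:C}. We may assume that $\bG$ is simply connected.

\subsection{Coordinates}
Fix an arithmetic subgroup $\Gamma\subseteq\bG(\Q)$ and a maximal compact subgroup $K\subseteq G$. We may take the real metric on $E$ to be $K$-invariant. The group $\Gamma$ has finitely many orbits on $\bX(\Q)$ \cite[Proposition 15.6]{Bo}, so it suffices to count in one orbit $\Gamma x_0$. Let $\bP$ now denote the stabilizer of $x_0$. Let $\bN$ be its unipotent radical, and $\bA$ the maximal $\Q$-split torus in the centre of a Levi $\Q$-subgroup. Write $P=AMN$ for the rational Langlands decomposition, with $A=\bA(\R)^\circ$. Then $\Gamma_P=\Gamma\cap P$ is a lattice in $L=MN$.

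We identify a line bundle with the character by which $\bP$ acts on its fibre at $x_0$. Thus $\Pic(\bX)_\R=X^*(\bA)_\R$. For $t\in\ka$, define $a_t\in A$ by $\chi(a_t)=e^{-\langle\chi,t\rangle}$ for all $\chi$. Every $g\in G$ can be written $g=ka_tl$ with $k\in K$, $l\in L$ and a unique $t=t(g)$. Since $-K_\bX$ corresponds to the determinant of $\kg/\mathfrak p$, Haar measure takes the form
\begin{equation}\label{eq:haar}
\mathrm dg=e^{\kappa(t)}\dd k\dd t\dd l.
\end{equation}

The fibre $V$ of $E$ at $x_0$ is a rational representation of $\bP$. The $\bG$-stable subbundles of $E$ correspond to its submodules. The determinant of a submodule of dimension $k$ is a weight of $\bA$ on $\bigwedge^kV$. Hence only finitely many pairs $(\rk F,c_1(F))$ occur, and $\Pi_{E,t}$ is Lipschitz in $t$. Choosing one subbundle $F$ for each pair and using $\deg F_x=\langle c_1(F),\bh(x)\rangle+O(1)$, we obtain
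\begin{equation}\label{eq:lower}
\Pi_{E_x}\ge\Pi_{E,\bh(x)}-O(1)\qquad\text{for all }x\in\bX(\Q).
\end{equation}

Fix a $\Gamma_P$-stable lattice $\Lambda\subseteq V(\Q)$, and a ball $\cB$ in the Lie algebra of $N$ such that $N=\exp(\cB)(\Gamma\cap N)$.

\subsection{Unipotent translates}
The next lemma reduces arbitrary sublattices to invariant subspaces. Its proof uses the uniqueness argument for submodular functions, as in Breuillard--de Saxc\'e \cite{BdS}.

\begin{lemma}\label{lem:sup}
For all $t\in\ka$ and all non-zero decomposable $w\in\bigwedge^k\Lambda$,
\[
\sup_{Y\in\cB}\|a_t\exp(Y)w\|\gtrsim e^{-\Pi_{E,t}(k)}.
\]
\end{lemma}

\begin{proof}
Fix $t$. For a subspace $W\subseteq V(\overline\Q)$ represented by a multivector $w$, let $o(W)$ be the least value of $\langle\chi,t\rangle$ over the weights $\chi$ of $\bA$ whose component $w_\chi$ is non-zero. Let $\beta_1<\dots<\beta_q$ be the values of $\langle\chi,t\rangle$ on the weights of $V$, and let $V_i$ be the sum of the weight spaces with value at least $\beta_i$. A basis of $W$ adapted to the $V_i$ shows that
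\[
o(W)=\beta_1\dim W+\sum_{i\ge2}(\beta_i-\beta_{i-1})\dim(W\cap V_i).
\]
Hence $o(W+W')+o(W\cap W')\ge o(W)+o(W')$.

Put $\varphi(W)=\min_{u\in\bN(\overline\Q)}o(uW)$. The minimum is attained on a dense open set of $u$, so $\varphi$ satisfies the same inequality. It takes finitely many values. It is invariant under the Galois group and under $\bP(\overline\Q)$, because the Levi subgroup normalizes $\bN$ and preserves the weight spaces.

Let $\Phi$ be the least concave function above the points $(\dim W,\varphi(W))$. Each vertex $(k,\Phi(k))$ of its graph comes from exactly one subspace. Indeed, the sum and intersection of two distinct ones would give $\Phi(k+j)+\Phi(k-j)\ge2\Phi(k)$ for some $j\ge1$. This subspace $W$ is therefore $\bP$-stable and defined over $\Q$, and $\varphi(W)=\langle\det W,t\rangle\le\Pi_{E,t}(k)$. It follows that $\Phi\le\Pi_{E,t}$.

For $w$ as in the statement, there is thus a weight $\chi$ with $\langle\chi,t\rangle\le\Pi_{E,t}(k)$ such that the polynomial map $Y\mapsto(\exp(Y)w)_\chi$ is non-zero. In fixed rational bases, its degree and the denominators of its coefficients are bounded independently of $w$. Its supremum on $\cB$ is therefore $\gtrsim1$. We conclude from $\|a_tz\|\gtrsim e^{-\langle\chi,t\rangle}\|z_\chi\|$.
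\end{proof}

We need the following case of \cite[Theorem 4.1]{KM}. The functions in it are good, in the sense of that paper, by \cite[Proposition 3.2]{KM}.

\begin{thm}[Kleinbock--Margulis]\label{thm:KM}
Let $\mathcal W$ be a partially ordered set whose chains have at most $n$ elements. For $W\in\mathcal W$, let $\psi_W\ge0$ be a function on the Lie algebra of $N$ whose square is a polynomial of degree at most $n'$. Suppose that $\sup_\cB\psi_W\ge1$ for every $W$, and that for each $Y$ only finitely many $W$ satisfy $\psi_W(Y)<1$. Let $R\ge0$. Then every $Y\in\cB$ outside a set of measure $O(e^{-\alpha R})$ admits a chain in $\mathcal W$, possibly empty, such that $e^{-R}\le\psi_W(Y)\le1$ for its members, and $\psi_W(Y)\ge1$ for every other $W$ comparable with all its members. Here $\alpha>0$ and the implied constant depend only on $\cB$, $n$ and $n'$.
\end{thm}

This controls the whole polygon, as was observed by de Saxc\'e \cite{dS}. We include the deduction.

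\begin{lemma}\label{lem:unip}
There is $\delta>0$ such that, for all $t\in\ka$ and $R\ge0$, the set of $Y\in\cB$ with $\max(\Pi_{a_t\exp(Y)\Lambda}-\Pi_{E,t})\ge R$ has measure $O(e^{-\delta R})$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{E,t}$, and let $\deg W$ stand for the degree of $a_t\exp(Y)W$. Let $\mathcal W$ be the set of primitive sublattices of $\Lambda$ other than $0$ and $\Lambda$, and put $\psi_W(Y)=C_0\exp(\Pi(\rk W)-\deg W)$. By Lemma~\ref{lem:sup}, Theorem~\ref{thm:KM} applies for a constant $C_0$ independent of $t$.

Take $Y$ outside the exceptional set, and complete its chain to $0=W_0\subset\dots\subset W_q=\Lambda$, with ranks $k_i$. Then $\deg W_i\ge\Pi(k_i)-O(1)$. Moreover $\deg W'\le\Pi(\rk W')+R+O(1)$ for every primitive $W'$ with $W_{i-1}\subseteq W'\subseteq W_i$. For $W'=\Lambda$ this holds because $\deg\Lambda=\Pi(n)+O(1)$.

Let $W$ be any sublattice. Let $W_i'$ be the saturation of $(W\cap W_i)+W_{i-1}$, of rank $k_{i-1}+j_i$. Then $\sum j_i=\rk W$, and \eqref{eq:supermod} gives
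\[
\deg W\le\sum_i(\deg W_i'-\deg W_{i-1})
\le\sum_i\big(\Pi(k_{i-1}+j_i)-\Pi(k_{i-1})\big)+nR+O(1).
\]
The last sum consists of $\rk W$ slopes of $\Pi$ with distinct indices, so it is at most $\Pi(\rk W)$. Rescaling $R$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
For $g\in G$, the lattice $g\Lambda$ lies in the real fibre of $E$ at $gx_0$. Put
\[
\Delta(g)=\max\big(\Pi_{g\Lambda}-\Pi_{E,t(g)}\big).
\]
The functions $t(g)$ and $\Delta(g)$ are left $K$-invariant and right $\Gamma_P$-invariant. They change by $O(1)$ under left multiplication by a bounded element. The group $\Gamma$ is relatively compact in the finite adelic points of $\bG$. So Section~\ref{sec:metrics}, applied to $E$ and to line bundles, gives
\[
\Pi_{E_{\gamma x_0}}=\Pi_{\gamma\Lambda}+O(1),\qquad \bh(\gamma x_0)=t(\gamma)+O(1)\qquad(\gamma\in\Gamma).
\]

Choose a bounded neighbourhood $\cO$ of $1$ in $G$ with $\cO^{-1}\cO\cap\Gamma=\{1\}$. For $\gamma\in\Gamma/\Gamma_P$, the sets $\cO\gamma\Gamma_P\subseteq G/\Gamma_P$ are disjoint and have the same positive measure. Suppose that $\gamma x_0$ is counted in Theorem~\ref{thm:C}. By \eqref{eq:lower}, we then have $t(g)=t+O(1)$ and $\Delta(g)\ge R-O(1)$ on $\cO\gamma\Gamma_P$. In view of \eqref{eq:haar}, it suffices to prove, uniformly in $t$, that
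\begin{equation}\label{eq:Lorbit}
\vol\{l\in L/\Gamma_P:\Delta(a_tl)\ge R\}\lesssim e^{-\delta R}.
\end{equation}

Let $\mathfrak S$ be a finite union of rational translates of a Siegel set of $M$, with $M=\mathfrak S(\Gamma\cap M)$. Then $L=\mathfrak S\exp(\cB)\Gamma_P$, and Haar measure on $L$ is the product of those on $M$ and $N$. For $g\in M$, let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$ on $V$. On a Siegel set the density of Haar measure decays exponentially in the torus coordinate, while $\|g\|$ grows at most exponentially. Hence there is $\delta_1>0$ such that the set of $g\in\mathfrak S$ with $n\log\|g\|\ge R/2$ has measure $O(e^{-\delta_1R})$; see \cite[Section 12]{Bo} and \cite[Section 2.9]{Pf}.

Every other $g\in\mathfrak S$ changes polygons by at most $R/2$. As $g$ commutes with $a_t$, the inequality $\Delta(a_tg\exp Y)\ge R$ then implies $\Delta(a_t\exp Y)\ge R/2$. Now \eqref{eq:Lorbit} follows from Lemma~\ref{lem:unip}. \qed

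\begin{proof}[Proof of Proposition~\ref{prop:key} for type \textup{(F)}]
The first bound is Theorem~\ref{thm:C} with $R=0$. A non-zero equivariant quotient $Q$ of $\cT$ is globally generated, so $c_1(Q)$ is effective. If $c_1(Q)$ were zero, then $Q$ would be trivial and $\bX$ would carry a non-zero regular $1$-form, which is impossible. Hence there is $c'>0$ with $\mu_\bX(t)\ge c'\fl t$ whenever $\fl t\ge0$. As $\mu_\bX(t)$ is the last slope of $\Pi_{\cT,t}$, the inequality $\mu_{\min}(\cT_x)\le c'\fl t/2$ forces the two polygons to differ by at least $c'\fl t/4$. Apply Theorem~\ref{thm:C}.
\end{proof}

\section{Invariant forms on group compactifications}\label{sec:group}

In this section $\bX$ is of type (G). We call a prime \emph{good} if it lies outside a large finite set, away from which all our data have good reduction and the metrics come from the models.

\subsection{Measures}
Metrize the line bundle of each $D_j$ so that its canonical section $s_j$ has norm at most one. For $g\in\bG(\A)$, put $h_{j,v}(g)=-\log\|s_j(g_v)\|_v$ and $h_j=\sum_vh_{j,v}$. These metrics induce a metric on $K_\bX$, and hence a finite measure $\tau_v$ on $\bX(\Q_v)$. For good $p$, each residue class has mass $p^{-d}$. We rescale $\tau_p$ by a factor $1+O(1/p)$ so that $\bG(\Z_p)$ has mass one, and we let $\tau=\prod_v\tau_v$ on $\bG(\A)$. Then $\exp(\sum_j\kappa_jh_j)\tau$ is a left Haar measure.

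Choose a compact neighbourhood $\cO$ of $1$ in $\bG(\A)$ with $\cO^{-1}\cO\cap\bG(\Q)=\{1\}$. The sets $\cO x$, for $x\in\bG(\Q)$, are disjoint. They have the same Haar measure, since the modular function is trivial on $\bG(\Q)$ by the product formula. On $\cO\cU_t$ we have $h_j=t_j+O(1)$. Therefore
\begin{equation}\label{eq:packing}
\#\cA\lesssim e^{\kappa(t)}\tau(\cO\cA)\qquad\text{for every }\cA\subseteq\cU_t.
\end{equation}

We recall a standard estimate for local integrals; see \cite[Section 4]{CLT}. Put $s_D=\prod_js_j$. Suppose first that $D$ has geometrically strict normal crossings. Modulo a good prime there are $O(p^{d-i})$ points lying on exactly $i$ geometric components. On the residue class of such a point, the equations of these components form part of a system of coordinates over an unramified extension. This gives
\begin{equation}\label{eq:snc}
\tau_p\{\|s_D\|_p=p^{-k}\}\lesssim(k+1)^dp^{-k}\qquad(k\ge0).
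\end{equation}
Local coordinates also give integrability at the remaining places. So, for every $\beta\in(0,1)$,
\begin{equation}\label{eq:igusa}
\sup_v\int\|s_D\|_v^{-\beta}\dd\tau_v<\infty.
\end{equation}
For general $D$, pass to a log resolution. Its Jacobian is bounded, and the pullback of $D$ is at most a multiple of a reduced normal crossings divisor. Thus \eqref{eq:igusa} still holds for some $\beta>0$.

\subsection{Heights of invariant forms}
Fix a lattice in $\kg^*(\Q)$. It defines norms $\|\eta\|_v$ on $\kg^*$, and we write $|\eta|$ for the real one. For a primitive vector $\eta$, let $\omega_\eta$ be the corresponding left-invariant $1$-form, and put
\[
h_\eta(g)=\sum_v\log\|\omega_\eta(g_v)\|_v\qquad(g\in\bG(\A)).
\]
For $x\in\bG(\Q)$, the number $e^{h_\eta(x)}$ is the length of a primitive vector of $\cT_x^*$ proportional to $\omega_\eta(x)$. By \eqref{eq:dual},
\begin{equation}\label{eq:minform}
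\mu_{\min}(\cT_x)=\min_\eta h_\eta(x)+O(1).
\end{equation}

The two actions play different roles. The left action preserves $\omega_\eta$, so $h_\eta(og)=h_\eta(g)+O(1)$ for $o\in\cO$, uniformly in $\eta$. The right action makes the left-invariant vector fields regular on $\bX$. Pairing them with $\omega_\eta$ gives the coordinates of $\eta$, so
\begin{equation}\label{eq:moment}
\|\omega_\eta(g_v)\|_v\ge C_v^{-1}\|\eta\|_v,\qquad h_\eta(g)\ge\log|\eta|-O(1),
\end{equation}
with $C_v=1$ at good primes.

The same pairing shows that $\omega_\eta$ vanishes along no divisor. Let $e_j\ge0$ be its order of pole along $D_j$. The vector $\be=(e_j)$ takes finitely many values. It is non-zero, since the geometrically rational variety $\bX$ has no non-zero regular $1$-form. Let $V_\be\subseteq\kg^*(\Q)$ be the space of forms with poles bounded by $\sum e_jD_j$. The section $\theta_\eta=\omega_\eta\otimes\prod_js_j^{e_j}$ depends linearly on $\eta\in V_\be$. When the pole orders of $\omega_\eta$ are exactly $\be$, it vanishes on no geometric component of $D$. Put
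\[
z_v=-\log\frac{\|\theta_\eta\|_v}{\|\eta\|_v},\qquad z=\sum_vz_v.
\]
From the definitions and \eqref{eq:moment},
\begin{equation}\label{eq:z}
h_\eta=\sum_je_jh_j+\log|\eta|-z,\qquad z_v\le\sum_je_jh_{j,v}+\log C_v.
\end{equation}

\subsection{An exponential moment}
The next proof separates one sum over ideals for each boundary divisor. This device is also used for unweighted volumes in \cite[Proposition 3.1]{TTT}.

\begin{lemma}\label{lem:moment}
There is $\lambda\in(0,1)$ such that, for all $\zeta>0$, all primitive $\eta$ and all unit cubes $I\subseteq\R^m$,
\[
\tau\{(h_j)_j\in I\}\lesssim1,\qquad
\int_{\{(h_j)_j\in I\}}e^{\lambda z}\dd\tau\lesssim_{\lambda,\zeta}|\eta|^\zeta.
\]
If $\bG$ is a torus, every $\lambda\in(0,1)$ is allowed.
\end{lemma}

\begin{proof}
We prove the second bound. The first follows by running the argument with a fixed $\eta$ and $\lambda=0$. In general, choose $\lambda$ so that $4\lambda e_j\le\beta$ for all possible $e_j$, with $\beta$ as in \eqref{eq:igusa}. For a torus, $D$ has geometrically strict normal crossings and $e_j\le1$, and we take any $\lambda\in(0,1)$. Let $\nu_v$ be the image of $e^{\lambda z_v}\tau_v$ under $(h_{j,v})_j$. We must bound the mass of $I$ for the convolution $\nu$ of all the $\nu_v$. By \eqref{eq:igusa} and \eqref{eq:z}, each $\nu_v$ has total mass $O(1)$, uniformly in $v$ and $\eta$.

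\emph{Exceptional primes.} For each $\be$ and each geometric component of $D$, choose finitely many algebraic points of that component which detect whether an element of $V_\be$, viewed as a section, vanishes on it. The coordinates of $\theta_\eta$ at these points are fixed linear forms in $\eta$ with algebraic coefficients. For each component one of them is non-zero. Clearing denominators and taking norms, we find a positive integer $q_\eta\lesssim|\eta|^{O(1)}$ with the following property. Every prime $p\nmid q_\eta$ is good, and $\theta_\eta$ vanishes on no geometric component of $D$ modulo $p$. The zero locus of $\theta_\eta$ modulo $p$ lies in $D$, so it has codimension at least two. Its degree is bounded, and hence it has $O(p^{d-2})$ rational points.

\emph{The other primes.} Let $p\nmid q_\eta$. On $\bG(\Z_p)$ the functions $h_{j,p}$ and $z_p$ vanish. Let $\cA_j$ be the set on which $h_{j,p}=\log p$, while $z_p$ and the other $h_{i,p}$ vanish. Let $F_j$ be the algebraic closure of $\Q$ in $\Q(D_j)$, and let $a_j(p)$ be the number of its prime ideals of norm $p$. The Lang--Weil estimate gives
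\[
\tau_p(\cA_j)\le a_j(p)/p+O(p^{-3/2}).
\]
Let $\cA'$ be the complement of $\bG(\Z_p)\cup\bigcup_j\cA_j$. A point of $\cA'$ reduces to a singular point of $D$, or to a zero of $\theta_\eta$, or else it reduces to a smooth point of $D$ and satisfies $\|s_D\|_p\le p^{-2}$. Thus $\tau_p(\cA')\lesssim p^{-2}$. In the general case, H\"older's inequality and \eqref{eq:igusa} yield
\[
\int_{\cA'}e^{\lambda z_p}\dd\tau_p\le\tau_p(\cA')^{3/4}\Big(\int e^{4\lambda z_p}\dd\tau_p\Big)^{1/4}\lesssim p^{-3/2}.
\]

For a torus, use an integral toric chart over an unramified extension, in which $\omega_\eta=\sum_i\eta_i\,\mathrm dy_i/y_i$. The residues $\eta_i$ are linear forms in $\eta$. After enlarging $q_\eta$ as above, the non-zero ones are units. If $n_i$ is the valuation of $y_i$, then
\[
z_p=\Big(\sum_{\eta_i\ne0}n_i-\max_{\eta_i\ne0}n_i\Big)\log p.
\]
So $0\le z_p\le(k-1)\log p$ wherever $\|s_D\|_p=p^{-k}$ with $k\ge1$. In particular $k\ge2$ on $\cA'$, and \eqref{eq:snc} gives
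\[
\int_{\cA'}e^{\lambda z_p}\dd\tau_p\lesssim\sum_{k\ge2}(k+1)^dp^{-k+\lambda(k-1)}\lesssim_\lambda p^{-2+\lambda}.
\]

\emph{Convolution.} Let $(b_j)$ be the standard basis of $\R^m$. In both cases we have shown that, for $p\nmid q_\eta$,
\[
\nu_p\le\Big(\delta_0+\frac{a_1(p)}p\delta_{(\log p)b_1}\Big)*\dots*\Big(\delta_0+\frac{a_m(p)}p\delta_{(\log p)b_m}\Big)*(\delta_0+\nu_p'),
\]
where the positive measures $\nu_p'$ have summable masses, uniformly in $\eta$. Hence $\nu\le\nu^0*\nu'$, where
\[
\nu^0=\bigotimes_{j=1}^m\ \sum_{\mathfrak b}\frac{\delta_{\log\mathrm N\mathfrak b}}{\mathrm N\mathfrak b}
\]
and the $j$th sum runs over the non-zero integral ideals of $F_j$. The measure $\nu'$ has mass $O(C^w)$, where $w$ is the number of prime factors of $q_\eta$. This is $O_\zeta(|\eta|^\zeta)$ by the divisor bound. Finally, a number field has $O(y)$ ideals of norm at most $y$, so $\nu^0$ is bounded on unit cubes.
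\end{proof}

\subsection{Counting points with a short cotangent vector}
Let $\rho\ge0$, and let $\cA$ be the set of $x\in\cU_t$ with $h_\eta(x)\le\rho+O(1)$. By \eqref{eq:z}, on $\cO\cA$ we have
\[
z\ge\sum_je_jt_j+\log|\eta|-\rho-O(1).
\]
Markov's inequality, Lemma~\ref{lem:moment} and \eqref{eq:packing} give
\[
\#\cA\lesssim|\eta|^{\zeta-\lambda}\exp\Big(\kappa(t)+\lambda\rho-\lambda\sum_je_jt_j\Big).
\]
By \eqref{eq:moment}, the set $\cA$ is empty unless $|\eta|\lesssim e^\rho$. Over such $\eta\in V_\be$, the sum of $|\eta|^{\zeta-\lambda}$ is $O(e^{(\dim V_\be+\zeta-\lambda)\rho})$. Using \eqref{eq:minform}, we obtain
\begin{equation}\label{eq:firstmoment}
\#\{x\in\cU_t:\mu_{\min}(\cT_x)\le\rho\}\lesssim_{\lambda,\zeta}
e^{\kappa(t)}\sum_\be\exp\Big((\dim V_\be+\zeta)\rho-\lambda\sum_je_jt_j\Big),
\end{equation}
where $\be$ runs over the pole vectors of the non-zero invariant forms.

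\begin{proof}[Proof of Proposition~\ref{prop:key} for type \textup{(G)}]
The first bound follows from \eqref{eq:packing} and Lemma~\ref{lem:moment}. If $\fl t\ge0$, then $\sum e_jt_j\ge\fl t$ because $\be\ne0$. The second bound is then \eqref{eq:firstmoment} with $\zeta=1$, $\delta=\lambda/(d+2)$ and $\rho=\delta\fl t$.
\end{proof}

For a torus, \eqref{eq:firstmoment} reaches the true threshold.

\begin{proposition}\label{prop:toric}
Let $\bX$ be toric. Then $\mu_{\min}(\cT_x)\le\mu_\bX(\bh(x))+O(1)$ for all $x\in\bG(\Q)$. Moreover, for $\xi\in(0,1)$ and $\fl t\ge0$,
\[
\#\{x\in\cU_t:\mu_{\min}(\cT_x)\le(1-\xi)\mu_\bX(t)\}\lesssim_\xi e^{\kappa(t)-\xi\fl t/(3d)}.
\]
\end{proposition}

\begin{proof}
The quotients $Q$ in the definition of $\mu_\bX$ correspond to the non-zero subspaces $V\subseteq\kg^*(\Q)$: over $\bG$, the sheaf $Q^*$ is spanned by the $\omega_\eta$ with $\eta\in V$. Let $D_V$ be the reduced divisor along which at least one of these forms has a pole. In toric charts one sees that the exterior product of a basis of $V$ has simple poles along $D_V$, and no other zero or pole in codimension one. Hence $c_1(Q)=D_V$ and
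\begin{equation}\label{eq:toricmu}
\mu_\bX(t)=\min_{V\ne0}\frac{\langle D_V,t\rangle}{\dim V}.
\end{equation}
The same exterior product shows that $V$ cuts out a sublattice of $\cT_x^*$ of covolume $O_V(e^{\langle D_V,\bh(x)\rangle})$. Finitely many $V$ suffice in \eqref{eq:toricmu}. The first assertion now follows from Minkowski's theorem and \eqref{eq:dual}.

For the second, we have $\sum e_jD_j=D_{V_\be}$, so $\sum e_jt_j\ge\mu_\bX(t)\dim V_\be$. Apply \eqref{eq:firstmoment} with $\rho=(1-\xi)\mu_\bX(t)$, $\lambda=1-\xi/3$ and $\zeta=\xi/3$. Each exponent in the sum is at most $-\xi\mu_\bX(t)/3$, and $\mu_\bX(t)\ge\fl t/d$ by \eqref{eq:toricmu}.
\end{proof}

\section{Free points on the boundary}

In this section we prove Theorem~\ref{thm:A}. Let $\bX$ be toric or wonderful, and put $\bG'=\bG\times\bG$. This group has finitely many geometric orbits on $\bX$, with smooth closures. Let $\bY$ be the orbit of a rational point $y_0$, and let $\bS$ be the stabilizer of $y_0$. We claim that $\bS$ is connected and that $\bG'(\Q)$ is transitive on $\bY(\Q)$.

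In the toric case, the stabilizer of $y_0$ in $\bG$ is a subtorus. Its cocharacter lattice has a basis formed by the rays of a cone, and Galois permutes this basis. So its first Galois cohomology vanishes, and the claim follows.

In the wonderful case \cite{DP}, the projections $\bP_1,\bP_2$ of $\bS$ are parabolic subgroups. The group $\bS$ is the preimage in $\bP_1\times\bP_2$ of the graph of an isomorphism $\bP_1/R(\bP_1)\to\bP_2/R(\bP_2)$, where $R$ denotes the solvable radical. So $\bS$ is connected. The orbit $\bY$ fibres over $\bG'/(\bP_1\times\bP_2)$, whose rational points form one $\bG'(\Q)$-orbit, with fibre $\bP_1/R(\bP_1)$. Since $\bG$ is adjoint, the character group of $R(\bP_1)$ has a Galois-stable basis of simple roots. Thus $H^1(\Q,R(\bP_1))$ is trivial, and $\bP_1(\Q)$ is transitive on the rational points of the fibre.

For $y\in\bY(\Q)$, let $\cT_y'\subseteq\cT_y$ be the primitive sublattice tangent to $\bY$. Let $h_0$ be a logarithmic height relative to an ample line bundle.

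\begin{lemma}\label{lem:orbit}
There is $C>0$ such that, for all $T_1\ge2$ and $T_2\in\R$,
\[
\#\{y\in\bY(\Q):h_0(y)\le T_1,\ \deg\cT_y'\le T_2\}\lesssim T_1^Ce^{T_2}.
\]
\end{lemma}

\begin{proof}
Let $w$ be a rational generator of the top exterior power of the tangent space of $\bY$ at $y_0$. For $g\in\bG'(\A)$, put $J(g)=\prod_v\|g_vw\|_v^{-1}$. Then $\log J(\gamma)=\deg\cT'_{\gamma y_0}$ for $\gamma\in\bG'(\Q)$. The induced metric defines finite measures on the spaces $\overline\bY(\Q_v)$. We normalize them to give mass one to $\bY(\Z_p)$ at good primes, and we call their product $\tau'$. The complement of $\bY(\Z_p)$ has mass $O(1/p)$. By Lang's theorem and Hensel's lemma, $\bY(\Z_p)=\bG'(\Z_p)y_0$ at good primes. If $\mathrm ds$ is a left Haar measure on $\bS(\A)$, then
\begin{equation}\label{eq:weil}
f\longmapsto\int_{\bG'(\A)y_0}\int_{\bS(\A)}f(gs)J(gs)\dd s\dd\tau'(gy_0)
\end{equation}
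is a Haar integral on $\bG'(\A)$. Indeed, $J(g)/J(g_0g)$ is the Jacobian of $g_0$ at $gy_0$. By the product formula, \eqref{eq:weil} descends to $\bG'(\A)/\bS(\Q)$.

Let $\cO'$ be a small compact neighbourhood of $1$ in $\bG'(\A)$. Let $\cE$ be the union of the sets $\cO'\gamma\bS(\Q)$ over the points $\gamma y_0$ to be counted. They are disjoint and have equal measure, so it suffices to bound the measure of $\cE$. On $\cE$ we have $J\lesssim e^{T_2}$.

Let $\chi$ be a rational character of $\bS$. The associated line bundle on $\bY$ extends to the smooth variety $\overline\bY$, and a power of the extension can be linearized. After twisting by a character of $\bG'$, we get an equivariant line bundle on $\overline\bY$ whose fibre at $y_0$ carries a positive power of $\chi$. Let $e$ be a rational generator of that fibre. The function $\sum_v\log\|g_ve\|_v$ is $O(T_1)$ on $\cE$, since at $\gamma$ it is minus a height of $\gamma y_0$. So, for fixed $g$, the condition $gs\in\cE$ confines $\log|\chi(s)|_\A$ to an interval of length $O(T_1)$. The subgroup of $\bS(\A)$ on which all rational characters have norm one contains $\bS(\Q)$ as a lattice. Hence the inner integral of the indicator of $\cE$ is $O(T_1^{O(1)}e^{T_2})$.

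Finally, if $g\in\cE$, the product of the good primes at which $gy_0\notin\bY(\Z_p)$ is at most $e^{O(T_1)}$. The set of such adelic points has $\tau'$-measure
\[
\lesssim\prod_{p\le e^{O(T_1)}}\big(1+O(1/p)\big)\lesssim T_1^{O(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:B} bounds $\cM(B)\smallsetminus\cF_\eps(B)$. For a flag variety there is nothing more to prove. In the other cases, let $\bY$ be a boundary orbit and let $y\in\cF_\eps(B)\cap\bY(\Q)$. Since $\cT_y'$ has positive corank and $\mu_{\min}(\cT_y)>0$,
\[
\deg\cT_y'\le\deg\cT_y-\mu_{\min}(\cT_y)\le(1-\eps/d)T+O(1).
\]
We also have $h_0(y)\lesssim T$. In the wonderful case this holds because $\bX$ is Fano. In the toric case, $\deg\cT_y'$ is an anticanonical height on the toric variety $\overline\bY$, so Section~\ref{sec:cone} shows that the multiheight of $y$ on $\overline\bY$ is $O(T)$. By Lemma~\ref{lem:orbit}, each of the finitely many boundary orbits contributes $O(B^{1-\eps/d}T^C)$ points. This is $o(B)$ when $\eps T/\log T\to\infty$, and \eqref{eq:peyre} follows from Manin's formula for $\cM(B)$.
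\end{proof}

\section{Proof of Theorem~\ref{thm:D}}

Let $\bX$ be a flag variety or a smooth projective toric variety.

\begin{lemma}\label{lem:multi}
For $x$ chosen uniformly in $\cM(B)$, the law of $\bh(x)/\log B$ converges weakly to $\sigma$.
\end{lemma}

\begin{proof}
For toric varieties this is part of a theorem of Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 2, formula (5)]{TTT}. For flag varieties, Huang and de Saxc\'e \cite[Theorem 2.1]{HdS} show that there is $c_0>0$ such that, for every closed ball $\cD\subseteq\ka$ and every $u$ with $\fl u>0$,
\begin{equation}\label{eq:HdS}
\#\{x\in\bX(\Q):\bh(x)\in su+\cD\}\sim c_\cD\,e^{s\kappa(u)}\quad(s\to\infty),
\qquad c_\cD=c_0\int_\cD e^{\kappa(t)}\dd t.
\end{equation}
Take $\cD$ centred at $0$, of radius $\rho\le1$, and put $F(t)=e^{-\kappa(t)}\#\{x:\bh(x)\in t+\cD\}$. This function is bounded by Proposition~\ref{prop:key}, and it vanishes unless $\fl t\ge-O(1)$. Write $t=su$ with $\kappa(u)=1$, so that $\mathrm dt=s^{r-1}\dd s\dd u$. For a continuous $\phi\ge0$ on $\ka$, dominated convergence in $u$ gives
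\[
\frac1{e^TT^{r-1}}\int_{\kappa(t)\le T}\phi(t/T)F(t)e^{\kappa(t)}\dd t\longrightarrow c_\cD\int_\Sigma\phi(u)\dd u.
\]
By Fubini's theorem, the integral on the left, divided by $\vol\cD$, lies between the sums of $\phi(\bh(x)/T)+o(1)$ over $\cM(e^{-O(\rho)}B)$ and over $\cM(e^{O(\rho)}B)$. Since $c_\cD/\vol\cD\to c_0$ as $\rho\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix $\xi\in(0,1)$. We claim that all but $o(e^TT^{r-1})$ points of $\cM(B)$ satisfy
\[
|\mu_{\min}(\cT_x)-\mu_\bX(\bh(x))|\lesssim\xi T.
\]
On a flag variety, insert Theorem~\ref{thm:C} with $R=\xi T$ into \eqref{eq:integrate}. On a toric variety, the range $\fl t\le\sqrt T$ is negligible by Lemma~\ref{lem:slab}, and Proposition~\ref{prop:toric} handles the rest. By Lemma~\ref{lem:multi}, the ratio $\deg\cT_x/T$ tends to $1$ in probability. Hence $\ell(x)-d\,\mu_\bX(\bh(x)/T)$ tends to $0$ in probability. The theorem follows from Lemma~\ref{lem:multi} and the continuity of $\mu_\bX$.
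\end{proof}

\section{Applications}

A complex flag variety carries a K\"ahler--Einstein metric, so its tangent bundle is semistable for the anticanonical polarization \cite[Chapter V]{Ko}. Define $t_0\in\ka$ by $\langle L,t_0\rangle=L\cdot(-K_\bX)^{d-1}$. Then $\fl{t_0}>0$ and $\Pi_{\cT,t_0}$ is linear.

\subsection{Flag varieties of rank one}
If $r=1$, every $t$ with $\kappa(t)\ge0$ is a non-negative multiple of $t_0$. A point $x\in\cU_t$ with $\ell(x)\le1-\xi$ therefore satisfies
\[
\Pi_{\cT_x}(d-1)-\Pi_{\cT,t}(d-1)\ge\xi\kappa(t)/d-O(1).
\]
By Theorem~\ref{thm:C}, in which we may assume $\delta\le1/2$, there are $O(e^{(1-\delta\xi/d)\kappa(t)})$ such points. Integrating by \eqref{eq:integrate} proves Theorem~\ref{thm:rankone}.

\subsection{Two examples}\label{sec:examples}
The variety of complete flags in $\Q^3$ is a hypersurface of bidegree $(1,1)$ in $\PP^2\times\PP^2$. Let $t_1,t_2$ be the values of $t$ on the two hyperplane classes, so that $\kappa(t)=2t_1+2t_2$. The non-zero proper invariant subbundles of $\cT$ are the two relative tangent bundles, of degrees $2t_1-t_2$ and $2t_2-t_1$, and their sum. The quotients of $\cT$ thus have slopes $\frac23(t_1+t_2)$, $\frac32t_2$, $\frac32t_1$ and $t_1+t_2$. On $\Sigma$ the variable $y=2t_1$ is uniform in $[0,1]$, and
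\[
3\mu_\bX(t)=\min\big(1,\ \tfrac94y,\ \tfrac94(1-y)\big).
\]
This equals $1$ exactly when $y\in[\frac49,\frac59]$.

The fan of the blow-up of $\PP^2$ has rays $(1,0)$, $(0,1)$, $(-1,1)$ and $(0,-1)$. The values of $t$ on the corresponding divisors are $t_1$, $t_2$, $t_1$ and $t_1+t_2$, and $\kappa(t)=3t_1+2t_2$. By \eqref{eq:toricmu}, $\mu_\bX(t)=\min(2t_1,\kappa(t)/2)$. On $\Sigma$ the variable $y=3t_1$ is uniform in $[0,1]$, and $2\mu_\bX(t)=\min(1,\frac43y)$. Theorem~\ref{thm:examples} now follows from Theorem~\ref{thm:D}.

\subsection{Counting by the maximal slope}
We prove Theorem~\ref{thm:maxslope}. The first slope $\mu^+(t)=\Pi_{\cT,t}(1)$ is a maximum of finitely many linear forms. We have $\kappa(t)\le d\mu^+(t)$, with equality exactly when $\Pi_{\cT,t}$ is linear. So $\cP=\{t:\fl t\ge0,\ \mu^+(t)\le1\}$ is a compact polytope on which $\kappa\le d$. The face $\cP_0$ on which $\kappa=d$ contains a multiple of $t_0$. It therefore has dimension $b-1\ge0$, and $\fl u>0$ on its relative interior.

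Suppose that $\mu_{\max}(\cT_x)\le T$ and $x\in\cU_t$. By \eqref{eq:lower}, $t+Ct_0\in(T+O(1))\cP$ for a large constant $C$. On $\cP$, the function $d-\kappa$ is at least a constant times the distance to $\cP_0$. By Proposition~\ref{prop:key}, the number of such points $x$ is
\[
\lesssim\int_{(T+O(1))\cP}e^{\kappa(t)}\dd t\lesssim e^{dT}T^{b-1}.
\]

For the lower bound, let $R$ be a large constant and put $s=T-2R$. Fix $u$ in the relative interior of $\cP_0$. By \eqref{eq:HdS} and Theorem~\ref{thm:C}, for large $T$ the set $\cU_{su}$ contains at least $c'e^{ds}$ points with $\|\Pi_{\cT_x}-\Pi_{\cT,su}\|_\infty<R$. Here $R$ and $c'>0$ do not depend on $u$. These points satisfy $\mu_{\max}(\cT_x)\le T$. A given point belongs to $\cU_{su}$ only for a set of $u\in\cP_0$ of measure $O(T^{1-b})$. Integrating over $\cP_0$ and using Fatou's lemma gives the lower bound $\gtrsim e^{dT}T^{b-1}$.

For complete flags in $\Q^3$, Section~\ref{sec:examples} shows that $b=2$. \qed

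\end{document}
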